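# The possible trade-offs between hallucination and breadth in language generation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Panigrahi, Wei and Zhang showed that every rectangle $[b,1]\times[0,a]$, with $b>0$ and $a\le 1/2$, is the set of (hallucination rate, density) pairs achievable on some language collection. They asked whether a higher rate can ever buy a higher density. We determine which sets occur. For upper density, they are exactly the monotone sets within the obvious bounds whose largest density is attained. For lower density, every closed monotone set within these bounds occurs. The constructions work simultaneously with and without repeated outputs. We also prove a sharp inequality, valid for every collection, on how much upper density a given hallucination budget buys.

## 1. Introduction

### Model

We use the model of [PWZ]. The universe $U$ is a countable set ordered like $\mathbb N$. A *language* is an infinite subset of $U$, and a *collection* is a nonempty family of languages.

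An adversary reveals an enumeration $x_1,x_2,\dots$ of a target $K\in\mathcal C$, listing each element once. After $x_t$, a deterministic *generator* outputs $z_t\notin\{x_1,\dots,x_t\}$. The generator is *repetition-free* if its outputs are always distinct.

A string is *claimed* once it is output. It is *fresh* while it has been neither revealed nor output. A string revealed while fresh is never claimed. The *upper* and *lower density* of a run are the limsup and liminf of the claimed fraction of the first $n$ elements of $K$.

Let $W_t$ count the *errors* up to time $t$, that is, the times $s\le t$ with $z_s\notin K$. Put $\Lambda=\{\bot\}\cup[0,1]$, where $\bot<0$ is an isolated point. A run has *level* $\beta\in[0,1]$ if its *hallucination rate* $\limsup W_t/t$ is at most $\beta$. It has level $\bot$ if it has finitely many errors.

A generator *achieves* $(\beta,\alpha)$ if, for every target and enumeration, the run has level $\beta$ and density at least $\alpha$. The achievable pairs form the *upper region* $R_{\rm up}(\mathcal C)$ or the *lower region* $R_{\rm low}(\mathcal C)$, according to the density used.

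### Previous results

Kleinberg and Mullainathan [KM] proved that every countable collection can be generated with finitely many errors. Kleinberg and Wei [KW1, KW2] introduced the two densities and showed that both regions of a countable collection equal $\Lambda\times[0,\frac12]$.

For general collections, the strongest results are the hierarchy theorems of Panigrahi, Wei and Zhang [PWZ, Theorems 1.5 and 1.7]. For each $b\in(0,1]$ and $a\in[0,\frac12]$, they construct a collection with both regions equal to $[b,1]\times[0,a]$. They use a different collection for repetition-free generators. They also separate level $0$ from level $\bot$. A rectangle exhibits no trade-off. They ask whether hallucination can improve density and, if so, for a characterization of its role.

Sparse errors are known to help in two other models: when the adversary withholds part of the target [SBC], and when strings have deadlines [GMDT]. There are also realization theorems for finite-horizon mistake counts [LRT] and for Banach-density profiles of countable collections [KW3]. These do not determine the regions above.

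### New results

Call $R$ *admissible* if $(1,0)\in R\subseteq\Lambda\times[0,\frac12]$ and $R$ is monotone: whenever $(\beta,\alpha)\in R$, $\beta'\ge\beta$ and $0\le\alpha'\le\alpha$, also $(\beta',\alpha')\in R$.

**Theorem 1.**

(a) A set $R$ is the upper region of some collection if and only if it is admissible and $\{\alpha:(1,\alpha)\in R\}$ has a largest element.

(b) Every closed admissible set is the lower region of some collection. Hence the closures of lower regions are exactly the closed admissible sets.

(c) If $R=\{\beta\ge b,\ \alpha\le a\}$ with $b\in\Lambda$ and $a\in[0,\frac12]$, one collection has $R$ as both regions.

In all three parts, the collection can be chosen so that its region is still $R$ when generators must be repetition-free.

Part (c) contains the hierarchy theorems of [PWZ]. Parts (a) and (b) answer their question, and have the following consequences.

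- Every nondecreasing $f:\Lambda\to[0,\frac12]$ is the optimal upper density of some collection, as a function of the level. The same holds for lower density if $f$ is right-continuous.
- For every $b\in[0,1]$ and either density, some collection is generatable with finitely many errors, has optimal density $0$ at all levels below $b$, and has optimal density $\frac12$ at level $b$.
- The optimal hallucination rate need not be attained. The optimal upper density, with no constraint on the rate, always is.

The two regions of a single collection cannot be prescribed independently. Put
$$g_\alpha(\lambda)=\max\Big\{0,\ 1-\frac{2(1-\alpha)}{1+\lambda}\Big\}.$$

**Theorem 2.**

(a) Let $\beta,\lambda\ge0$ and $\beta+\lambda\le1$. If $(\beta,0)$ and $(1,\alpha)$ lie in $R_{\rm low}(\mathcal C)$, then $(\beta+\lambda,\,g_\alpha(\lambda))\in R_{\rm up}(\mathcal C)$.

(b) This is sharp at $\beta=0$. For every $\alpha\in(0,\frac12]$, some collection is generatable without errors and has optimal upper and lower density exactly $g_\alpha(\lambda)$ at every level $\lambda\in[0,1]$.

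For example, $(\Lambda\times\{0\})\cup(\{1\}\times[0,\frac12])$ is an upper region and a lower region, but never of the same collection. We leave open the classification of non-closed lower regions.

We borrow from [PWZ] the use of paired strings, of alternatives the generator has not touched, and of sparse clean-up times. The tree adversary in Section 4 is the binary-search adversary for thresholds from online learning (cf. [L]). Lemma 7 is a random-coding argument of the kind used for list decoding. Section 8 uses locking sequences [BB].

Our adversaries are described adaptively. Since generators are deterministic, each produces a fixed target and enumeration.

## 2. Necessity

**Lemma 3.** Both regions of any collection are admissible, and $\{\alpha:(1,\alpha)\in R_{\rm up}(\mathcal C)\}$ has a largest element.

*Proof.* Monotonicity and the point $(1,0)$ are immediate. We recall the argument for $\alpha\le\frac12$. At square times reveal the least unrevealed element of $K$. At other times reveal its least fresh element. Let $t\le n$ be the first time after which none of the first $n$ elements of $K$ is fresh. At most $t$ of these elements are claimed, and at least $t-\sqrt t$ are not. So the upper density is at most $\frac12$.

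Now identify $U$ with $\mathbb N$, and let $\alpha^*$ be the supremum in the statement. Choose generators $G_k$ with upper density at least $\alpha^*-1/k$. Replacing repeated outputs by fresh strings, we may assume they are repetition-free.

Our generator works in phases $k=1,2,\dots$. In phase $k$ it computes the output $z$ of $G_k$ on the true history. Suppose it has made $c$ *skips* in this phase. If at least $(c+1)^2$ examples so far are smaller than $z$, it skips $z$ and outputs the least fresh string of $U$. Otherwise it outputs $z$. The phase ends as soon as some $[n]=\{1,\dots,n\}$ satisfies both of the following:

- $[n]$ contains no fresh string and at least $k$ examples;
- more than an $\alpha^*-2/k$ fraction of the examples in $[n]$ are claimed.

All later examples in $[n]$ are then already claimed. So the final claimed fraction of $K\cap[n]$ also exceeds $\alpha^*-2/k$. It remains to show that every phase ends.

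Suppose phase $k$ does not end. The outputs of $G_k$ tend to infinity, so there are infinitely many skips. Thus every $[n]$ eventually has no fresh string. The $c$-th skipped output exceeds $c^2$ elements of $K$, so at most $\sqrt N$ of the first $N$ elements of $K$ are skipped. Our upper density is therefore at least $\alpha^*-1/k$. Hence some $n$ satisfies the stopping condition once $K\cap[n]$ is revealed and $[n]$ has no fresh string, a contradiction. ∎

## 3. Combining constraints, and constraints on the rate

Fix either density. A collection *supports* $R$ if every point of $R$ is achieved by a repetition-free generator. It *excludes* a point if no generator achieves that point. It *realizes* $R$ if it supports $R$ and excludes all other points.

A *pair* means two consecutive strings, each called the *partner* of the other. The pairs in each construction are disjoint.

**Lemma 4.** Let $R$ be admissible. Suppose countably many collections support $R$, and every point of $(\Lambda\times[0,\frac12])\setminus R$ is excluded by one of them. Then their disjoint union, together with a one-language collection, realizes $R$.

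*Proof.* The collection $\{U\}$ supports $R$: split $U$ into pairs, and output the partner of the example if it is fresh, and any fresh string otherwise. We add it only to ensure that the union is nonempty.

Embed the universes into disjoint subsets of $\mathbb N$, preserving their orders. The first example identifies the component, so the union supports $R$. Conversely, a generator for the union yields one for any component, by replacing outputs outside that component with fresh strings inside it. This neither adds errors nor lowers density. Points with $\alpha>\frac12$ are excluded by Lemma 3. ∎

**Lemma 5 (floors).** For each $b\in\Lambda\setminus\{1\}$, one collection realizes $\{\beta>b\}\times[0,\frac12]$ for both densities.

*Proof.* If $b\ne\bot$, choose rationals $1>c_1>c_2>\cdots$ tending to $b$. If $b=\bot$, put all $c_k=0$.

For $t=1,2,\dots$, the universe lists *columns* $Z_{1,t},\dots,Z_{t,t}$, each consisting of $t$ pairs, and then one string $y_t$. All these strings have *index* $t$. The columns $Z_{k,t}$ with fixed $k$ form *lane* $k$. To form a language, take any subset of the $y_t$, together with all columns $Z_{k,t}$ with $t\notin\Delta_k$. Here each $\Delta_k\subseteq\mathbb N$ is any set of upper density at most $c_k$.

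*Generation.* Fix $k$. At time $t$, output the partner of $x_t$ if it has a fresh partner. Otherwise output a fresh string of $Z_{k,t}$, or any fresh string if $t<k$. Such a string exists because at most $2t-1$ strings have been used. Errors occur only at times in $\Delta_k\cup[k]$, so the rate is at most $c_k$.

Every pair in $K$ has a claimed member. The $y_t$ have density zero in $K$, since lane 1 supplies $\Omega(t^2)$ strings of index at most $t$. So the lower density is at least $\frac12$.

*Exclusion of $(b,0)$.* First let $b\neq\bot$. The adversary plays in rounds and keeps a counter $h$, initially 1. Before round $i$, membership has been decided up to some index $n$, and exactly the members so decided have been revealed.

The adversary reveals $N\ge1$ fresh strings $y_t$ with $t>n$, where $N$ is at least $i$ times the elapsed time. It chooses $n'>2n$ above the indices of all strings used so far, and omits the unrevealed $y_t$ with $n<t\le n'$. Each of the $N$ outputs is now either an error or in a *new* column, meaning one with index in $(n,n']$.

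Write $c_k=u_k/v_k$. In lane $k$, delete the new columns whose indices lie in the $u_k$ residue classes modulo $v_k$ that received the most outputs. At least a $c_k$ fraction of the outputs in the new columns of that lane become errors. There are two cases.

- At least $N/2$ outputs lie in new columns of lanes above $h$. Then delete all new columns in those lanes and increase $h$ by one. The error fraction among the $N$ outputs is at least $(1+b)/2$.
- Otherwise, the error fraction is already at least $(c_h+b)/2$.

Finish the round by revealing all remaining new columns.

Each lane suffers complete deletion in only finitely many rounds. Since $n$ at least doubles in each round, $|\Delta_k\cap[t]|\le c_kt+O_k(\log t)$. So the target belongs to the collection. If $h\to\infty$, the rate is at least $(1+b)/2$. Otherwise it is at least $(c_h+b)/2$ for the final $h$. Both exceed $b$.

For $b=\bot$, delete only the new column containing the first output of the round, if there is such a column. Then $|\Delta_k\cap[t]|=O(\log t)$, and every round has an error. ∎

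## 4. Boards

The remaining constructions for Theorem 1 share one format.

The universe is a sequence of finite *stages*. Each stage is followed by one *safe* string, which belongs to every language. A stage is a sequence of *boards*, a board is a sequence of *slots*, and a slot is a sequence of pairs.

A language meets each slot in 0, 1 or 2 strings, all from a single pair. This number is the slot's *weight*. Each slot is one of three kinds:

- *blind*, with weight 0 or 1;
- *sure*, with weight 0 or 2;
- *risky*, with any weight.

We specify a collection by its allowed weights. All choices of strings with those weights are allowed.

For each board, let $m$ be one plus the number of preceding safe strings plus twice the number of preceding slots. Fewer than $m$ strings of any language precede the board. If the board has $v$ slots, give each of them $m+2v$ pairs.

**Our generators.** An *offer* is the first example from a slot. At an offer, the generator either *takes*, by outputting the partner, or *passes*. When it passes, and at all other times, it outputs a fresh safe string. It is repetition-free, and it errs exactly when it takes at a slot of weight 1. All our rules take at sure slots and pass at blind slots. The *timid* rule passes at every risky slot, and so never errs.

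**Our adversaries.** They process boards and safe strings in order, finishing each before starting the next. They *open* a slot by revealing a string from an entirely fresh pair. Such a pair exists by the choice of slot size. The slot then contains at most one claimed member of $K$, and none if its weight is 1. If the generator does not immediately output the partner, the adversary may *steal* the partner by revealing it next. Then neither string is claimed.

**Lemma 6 (ceilings).** For rational $a\in(0,\frac12)$, one collection realizes $\Lambda\times[0,a]$ for both densities.

*Proof.* Write $a=v/w$. Stage $j$ is a board of $j$ groups, each with $w-2v$ blind slots and $v$ sure slots. All weights are positive. The first $n$ strings of a language meet $an+O(\sqrt n)$ sure slots and include $O(\sqrt n)$ safe strings. The timid rule claims one string per sure slot. By opening the slots in order, the adversary allows at most one claim in $K$ per sure slot, and none in blind slots. ∎

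**Trees.** A *tree* with parameters $P\le D$ is a complete binary tree with internal levels $1,\dots,D$. Each internal node is a risky slot. Each leaf carries a list of slots called its *filler*. We order the slots recursively: left subtree, node, right subtree.

Describe a root-to-leaf path by the set $X\subseteq[D]$ of levels where it turns right. The slots on the path occur in the order
$$\text{right-turn nodes},\qquad\text{filler},\qquad\text{left-turn nodes}.\tag{1}$$
A *configuration* $(X,J)$ has $|X|\le P$ and $J\subseteq[D]\setminus X$. It gives positive weight exactly to the nodes and the filler on this path. Nodes at levels in $J$ have weight 1. The other nodes on the path have weight 2.

The adversary's *descent* starts at the root and opens the current node. If the generator does not output the partner and there have been fewer than $P$ steals, the adversary steals and turns right. Otherwise it turns left, leaving the node's weight undecided. The descent has three properties:

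- Right-turn nodes contain no claimed member of $K$.
- The offer at level $d$ is answered by time $m+d+P$.
- If finally $|X|<P$, the generator output the partner at every left-turn node.

## 5. A set system

To force a jump in density at an intermediate rate, we must force errors on a generator that seldom passes. We must also prevent the adversary from inflating this error rate by presenting the weight-1 slots first. The next lemma provides both.

**Lemma 7.** Let $0<b_1<b_2<1$ and $\delta>0$. There are arbitrarily large integers $P$, with $D\ge P$ and a family $\mathcal J$ of subsets of $[D]$, such that:

(i) For each $X\subseteq[D]$ with $|X|<P$, there are $d\le D$ and $J\in\mathcal J$ with $J\subseteq[d]\setminus X$ and $|J|\ge b_1(d+2P)$.

(ii) For each sequence $i_1,\dots,i_n$ of distinct elements of $[D]$, at most $\delta P$ sets $J\in\mathcal J$ satisfy
$$|J\cap\{i_1,\dots,i_s\}|>b_2s\quad\text{for some }s\in[\delta P,n].$$

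*Proof.* Fix $b_1<c<c'<b_2$ and put $\gamma=2(c'-c)^2$. Fix an integer $L$ with $\gamma\delta L\ge4\ln\frac2{1-c}$. For an integer $p\to\infty$, put
$$P=Lp,\qquad D=p^{L+1},\qquad M=\Big\lceil\Big(\frac2{1-c}\Big)^p\Big\rceil.$$
For large $p$ we have $\ln(LM)\le\gamma\delta P/2$. For each $\ell\in[L]$, sample $M$ subsets of $I_\ell=(p^\ell,p^{\ell+1}]$, including each integer independently with probability $c$. Let $\mathcal J$ consist of these $LM$ independent samples.

(i) If $|X|<P$, then $|X\cap I_\ell|<p$ for some $\ell$. Fix $\ell$ and this intersection, and put $d=p^{\ell+1}$. A sample from $I_\ell$ avoids $X$ with probability at least $(1-c)^p$. Conditionally, its size is binomial with mean $(c-o(1))d$. Since $P=o(d)$, the size is at least $b_1(d+2P)$ with conditional probability at least $\frac12$. So all $M$ samples fail with probability at most $\exp(-2^{p-1})$. There are at most $L(D+1)^p=\exp(O(p\log p))$ choices of $\ell$ and the intersection. Thus (i) holds with probability $1-o(1)$.

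(ii) Let $u\ge\delta P$ be an integer, and let $S\subseteq[D]$ have $|S|\le u$. By Hoeffding's inequality, a sample meets $S$ in more than $c'u$ elements with probability at most $e^{-\gamma u}$. Put $k=\lceil(2/\gamma)\ln(2D+2)\rceil=O(\log p)$. The probability that this happens for $k$ samples and some such $S$ is at most
$$(D+1)^u(LM)^ke^{-\gamma uk}\le\big((D+1)e^{-\gamma k/2}\big)^u\le2^{-u}.$$
With probability $1-o(1)$, this event occurs for no $u\ge\delta P$.

Put $\rho=b_2/c'>1$. Every $s\in[D]$ satisfies $s\le u\le\rho s$ for one of $O(\log p)$ integers $u=\lfloor\rho^h\rfloor$. If $J$ satisfies the inequality in (ii) at $s$, it meets $\{i_1,\dots,i_{\min(u,n)}\}$ in more than $b_2s\ge c'u$ elements. Fewer than $k$ samples do so for each $u$. So (ii) counts $O(\log^2p)$ sets, which is at most $\delta P$ for large $p$. ∎

## 6. Threshold boards

A *type* is a rational triple $\tau=(b_1,b_2,a)$ with $0<a<\frac12$ and either $0<b_1<b_2<1$ or $b_1=b_2=0$.

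Consider a board in stage $j$. A *segment* is an initial segment of the part of $K$ in that board. It is *long* if it has at least $jm$ strings. A generator is *fined* on a board of type $\tau$ if, while the board is being enumerated, it makes an error and has $W_t\ge b_1t$ at some time $t$. A run with infinitely many fines of type $\tau$ has no level $\beta<b_1$. This includes the case $b_1=0$, $\beta=\bot$.

**Proposition 8.** For all $\tau,j,m$ there are a *lower board* and an *upper board*, each with a *bold* rule, satisfying the following. For all allowed weights, the whole part of $K$ in the board is long.

**(T1)** In any order of presentation, the bold rule makes at most $(b_2+1/j)s$ errors on the first $s$ examples from the board.

**(T2)** Put $\alpha=a$ for the timid rule and $\alpha=\frac12$ for the bold rule. In any order of presentation:

- on the lower board, every segment of size $x$ has at least $(\alpha-1/j)x-1$ claimed strings;
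- on the upper board, some long segment has claimed fraction at least $\alpha-1/j$.

**(T3)** Against any generator, the adversary can enumerate the board so that either the generator is fined, or:

- on the lower board, some long segment has claimed fraction at most $a+1/j$;
- on the upper board, every segment has claimed fraction at most $a+1/j$.

*Proof.* Choose $\delta\in(0,1)$ small in terms of $a$ and $j$. Constants in $O(\delta)$ depend only on $a$. If $b_1>0$, take $P\ge jm/\delta$, $D$ and $\mathcal J$ from Lemma 7. If $b_1=0$, take $D=P\ge jm/\delta$, and let $\mathcal J$ consist of all singletons in $[D]$. Put
$$H=\lceil D/\delta\rceil,\qquad E=\lceil 2aP/(1-2a)\rceil,$$
so that
$$a(2E+2P)\le E\le a(2E+2P)+1.\tag{2}$$

Both boards contain a tree whose allowed configurations are those with $J\in\mathcal J\cup\{\emptyset\}$.

- The lower board has $E$ sure slots of weight 2, followed by the tree. Every filler consists of $H$ sure slots.
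- The upper board is the tree alone. If $|X|<P$, the filler consists of $H$ sure slots. If $|X|\ge P$, it consists of $\lceil(1/a-2)H\rceil$ blind slots followed by $H$ sure slots.

*The bold rule.* We define a rule satisfying (T1) that passes at no more than $2\delta P$ right-turn nodes.

If $b_1=0$, pass on the first $j$ risky offers and take on the rest. There is at most one error, and it comes after more than $j$ examples. Also $j\le\delta P$.

Now let $b_1>0$, and let $i_s$ be the level of the $s$-th risky offer. The deepest of the first $s$ offered nodes determines all turns strictly above it. Let $X_s\subseteq X$ be the set of levels of the right turns so determined. A *witness at $s$* is a set $J'\in\mathcal J$ such that
$$i_s\in J',\qquad J'\cap X_s=\emptyset,\qquad |J'\cap\{i_1,\dots,i_s\}|>b_2s.$$
The bold rule passes if $s<\delta P$ or if there is a witness. Otherwise it takes.

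Suppose it errs at offer $s$. The true set $J$ contains $i_s$ and avoids $X_s$, but is not a witness. So the number of errors so far is at most $|J\cap\{i_1,\dots,i_s\}|\le b_2s$. This proves (T1).

Next consider a pass with $s\ge\delta P$ and $i_s\in X$. Its witness shows that $i_s\notin X_s$, so the offered node is the deepest so far. At any later pass $s'$ of this kind, the offered node is again the deepest, and hence $i_s\in X_{s'}$. The witness at $s$ is therefore not a witness at $s'$. These passes have distinct witnesses, so there are at most $\delta P$ of them by Lemma 7(ii). Adding the initial passes gives at most $2\delta P$.

*Proof of (T2).* We use the order (1). On the lower board, first consider a segment of size $x$ that ends no later than the filler. By (2), the timid rule claims at least $ax-1$ of its strings. The bold rule claims one string in each slot, apart from at most $2\delta P$ right-turn nodes. A segment reaching those nodes has $x\ge2E\ge4aP$. So the bold rule claims at least $(\frac12-O(\delta))x-1$ strings. A segment extending beyond the filler has $x\ge2H$, and at most $2D\le\delta x$ of its strings lie beyond the filler. This changes either bound by $O(\delta)x$.

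On the upper board, both rules claim $H$ strings in the filler. The segment ending with the filler is long and has size at most $H/a+2P+1$. Since $P\le\delta H$, its claimed fraction is at least $a-O(\delta)$. If $|X|<P$, its size is at most $2H+2P$, and the fraction is at least $\frac12-O(\delta)$. If $|X|=P$, the right-turn nodes form a long segment of size $2P$, in which the bold rule claims at least $(1-2\delta)P$ strings.

*Proof of (T3).* The adversary first performs the descent. It then chooses $J$ and reveals the rest of the board, opening each remaining slot of positive weight.

Suppose $|X|<P$. If $b_1>0$, choose $J$ and $d$ by Lemma 7(i). The generator has made at least $b_1(d+2P)$ errors when it answers level $d$. This happens by time $m+d+P\le d+2P$, so it is fined. If $b_1=0$, any singleton $J$ outside $X$ gives a fine.

Suppose $|X|=P$, and choose $J=\emptyset$. On the lower board, the segment ending with the right-turn nodes has size $2E+2P$ and at most $E$ claimed strings. By (2), its claimed fraction is at most $a+\delta$.

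On the upper board, no member of $K$ is claimed in the right-turn nodes or the blind slots. A segment meeting $h\ge1$ sure slots has size $x\ge(1/a-2)H+2h\ge h/a$. So those slots contribute at most $ax$ claims. If the segment reaches the left-turn nodes, they contribute at most $D\le\delta x$ more.

Taking $\delta$ small enough proves the proposition. ∎

## 7. Proof of Theorem 1

Necessity is Lemma 3. The closure of an admissible set is admissible, so the second sentence of (b) follows from the first.

Let $R$ be admissible, and suppose $\alpha^*=\max\{\alpha:(1,\alpha)\in R\}$ exists. This is automatic if $R$ is closed. We construct a countable family as required by Lemma 4.

### Floors and ceilings

If $(b,0)\notin R$, then $R\subseteq\{\beta>b\}\times[0,\frac12]$. Include the floors of Lemma 5 for a countable cofinal set of such $b$. Include also the ceilings of Lemma 6 for all rational $a\in(\alpha^*,\frac12)$.

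These collections support $R$. They exclude every $(\beta_0,\alpha_0)\in\Lambda\times[0,\frac12]$ for which $(\beta_0,0)\notin R$ or $(1,\alpha_0)\notin R$. They do so for both densities, which proves (c).

It remains to exclude points $q=(\beta_0,\alpha_0)\notin R$ with $\beta_0<1$ and $0<\alpha_0\le\frac12$. For a type $\tau=(b_1,b_2,a)$, put
$$R_\tau=\{(\beta,\alpha)\in\Lambda\times[0,\tfrac12]:\ \alpha\le a\ \text{ or }\ \beta\ge b_2\}.$$
Say that $\tau$ *blocks* $q$ if $\beta_0<b_1$ and $\alpha_0>a$.

Choose types $\tau^{(k)}$ blocking $q$, with $a^{(k)}\to\alpha_0$ and $b_2^{(k)}\to\beta_0$. If $\beta_0=\bot$, take $b_1^{(k)}=b_2^{(k)}=0$ in place of the second limit. By monotonicity, every $(\beta,\alpha)\in R$ has $\beta>\beta_0$ or $\alpha<\alpha_0$. Therefore
$$\text{each }r\in R\text{ lies in }R_{\tau^{(k)}}\text{ for all large }k.\tag{3}$$

### Lower density

Let $R$ be closed. Then $R\subseteq R_{\tau^{(k)}}$ for some $k$. Otherwise monotonicity would put every $(b_2^{(k)},a^{(k)})$ in $R$, or every $(\bot,a^{(k)})$ if $\beta_0=\bot$. These points converge to $q\notin R$.

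There are countably many types. So it suffices to construct, for each $\tau$, a collection that supports $R_\tau$ and excludes all points blocked by $\tau$. Let stage $j$ consist of the lower board of type $\tau$.

Suppose $s_j$ of the first $t$ examples come from stage $j$. Every stage is finite, so
$$\sum_j s_j/j=o(t).\tag{4}$$
By (T1), the bold generator has level $b_2$. The timid generator has level $\bot$. Stage $j$ contains at least $j$ members of $K$. Summing (T2) over stages therefore gives lower densities at least $\frac12$ and $a$, respectively. So the collection supports $R_\tau$.

Against any generator, apply (T3) in every stage. Either there are infinitely many fines, or every late stage has a long segment with claimed fraction at most $a+1/j$. The part of $K$ before a long segment has at most $1/j$ times its size. So in the second case the lower density is at most $a$. Thus all blocked points are excluded, which proves (b).

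### Upper density

Now $R$ need not lie in any single $R_{\tau^{(k)}}$. We build one collection that supports $R$ and excludes all remaining points $q$.

A *trap* in stage $j$ is a tree with $P=jm$ and $D=jP$, whose fillers consist of $jD$ blind slots. Two kinds of configuration are allowed:

- *quiet*: $|X|=P$ and $J=\emptyset$;
- *sprung*: $|X|<P$ and $J=[D]\setminus X$.

On a quiet trap, taking every risky offer makes no errors and claims half of the long segment formed by the right-turn nodes.

Against any generator, the descent has one of two outcomes. If the trap is sprung, there are at least $D-P$ errors by time $m+D+P$. So $W_t/t\ge(j-1)/(j+2)$ at the end of the descent. If the trap is quiet, no member of $K$ in it is claimed before the left-turn nodes. So every segment has claimed fraction at most $1/j$.

List the types as $\tau_1,\tau_2,\dots$. For each $i\le j$, stage $j$ contains a trap followed by an upper board of type $\tau_i$. A language uses exactly one of these $j$ alternatives, and has weight zero on the others. The chosen type is the *label* of the stage. Any example from the stage reveals its label. We allow exactly the languages satisfying:

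> $(\ast)$ For each $r\in R$, only finitely many stages have both a sprung trap and a label $\tau$ with $r\notin R_\tau$.

*The collection supports $R$.* Fix $r=(\beta,\alpha)\in R$. In a stage with label $(b_1,b_2,a)$, act as follows.

1. If $\alpha\le a$, use the timid rule on both boards.
2. Otherwise, if $\beta\ge b_2$, use the timid rule on the trap and the bold rule on the upper board.
3. Otherwise, take every risky offer in the trap, and use the timid rule on the upper board.

By $(\ast)$, case 3 meets only finitely many sprung traps, and so causes finitely many errors. Case 2 does not occur if $\beta=\bot$. For $\beta\ge0$ it causes at most $\beta t+o(t)$ errors, by (T1) and (4). So the generator has level $\beta$.

Every late stage $j$ has a long segment with claimed fraction at least $\alpha-1/j$. This comes from (T2) in cases 1 and 2, and from the quiet trap in case 3. So the upper density is at least $\alpha$.

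*The collection excludes $q$.* Take the types $\tau^{(k)}$ from (3). By repeating terms, we may assume that $\tau^{(j)}\in\{\tau_1,\dots,\tau_j\}$ for all $j\ge j_0$. The adversary plays the earlier stages arbitrarily, and starts stage $j_0$ with label $\tau^{(j_0)}$. In each stage it performs the descent in the trap, finishes the trap, and then applies (T3). If the trap in stage $j$ is sprung, it changes the label to $\tau^{(j+1)}$. Otherwise it keeps the label.

Suppose infinitely many traps are sprung. From stage $j_0$ on, their labels form a subsequence of $(\tau^{(k)})$, so $(\ast)$ holds by (3). The hallucination rate is $1>\beta_0$.

Suppose finitely many traps are sprung. Then $(\ast)$ holds trivially, and the label is eventually a fixed type $(b_1,b_2,a)$ that blocks $q$. If there are infinitely many fines, the run does not have level $\beta_0$. Otherwise every segment in every late stage $j$ has claimed fraction at most $a+1/j$. Safe strings have density zero in $K$, so the upper density is at most $a<\alpha_0$.

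In every case the generator fails to achieve $q$. Lemma 4 now proves (a). ∎

## 8. Proof of Theorem 2

### Part (a)

Identify $U$ with $\mathbb N$. Let $T$ be a generator of level $\beta$, and let $G$ be a generator of lower density at least $\alpha$. All sequences below have distinct entries. An entry of a sequence is a *miss* if $G$, run on that sequence, has not output it before it arrives.

**Locking claim.** For each $K\in\mathcal C$ and $\varepsilon>0$, there are a finite sequence $\sigma$ in $K$ and an $n^*$ with the following property. For every $n\ge n^*$, every finite extension of $\sigma$ in $K$ has at most $(1-\alpha+\varepsilon)|K\cap[n]|$ misses in $[n]$.

If not, we could alternately extend a sequence to violate this bound for a larger $n$, and append the least unlisted element of $K$. Misses are never claimed. So $G$ would have lower density at most $\alpha-\varepsilon$ on the resulting enumeration. This proves the claim.

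**The generator.** List the finite sequences as $\sigma_1,\sigma_2,\dots$, each infinitely often. Partition $\mathbb N$ online into intervals $I_j=(n_{j-1},n_j]$, starting with $n_0=0$. Wait until $j(n_{j-1}+|\sigma_j|+1)$ examples above $n_{j-1}$ have arrived, and let $n_j$ be the largest example so far. Each example can be assigned to its interval on arrival.

For each $j$, keep a separate copy of $G$ started on $\sigma_j$. Let $S_j$ be the current set of this copy's inputs and outputs. Keep also an initially empty queue $Q_j$. On an example $x\in I_j$, do the following.

1. Delete $x$ from all queues.
2. If $x\notin S_j$, feed it to copy $j$. If the reply is unrevealed and new to $S_j$, add it to $Q_j$.
3. If $Q_j$ is nonempty, remove and output one of its elements, provided the number of outputs from $Q_j$ stays at most $\lambda$ times the number of examples from $I_j$. Otherwise output what $T$ outputs on the true history.

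At most $\lambda t$ of the first $t$ outputs come from queues. So this generator has level $\beta+\lambda$.

**Its density.** Fix $j$ with $\sigma_j=\sigma$ and $n_j\ge n^*$. Let $f$ be the total number of examples fed to copy $j$. Each is a miss, so
$$f\le(1-\alpha+\varepsilon)|K\cap[n_j]|.$$
Call an example from $I_j$ *lost* if it is in $Q_j$ on arrival, and let $\ell$ count the lost examples. Apart from at most $2|\sigma|$ initial members of $S_j$, every unclaimed example from $I_j$ is fed or lost.

Consider the last step in $I_j$ at which the budget prevents an output from a nonempty queue. At its end, let $f',\ell',o',q$ be the numbers of fed examples, lost examples, outputs from $Q_j$, and strings in $Q_j$. If there is no such step, set all four to zero. Then
$$\ell'+o'+q\le f',\qquad o'>\lambda(f'+\ell')-1.$$
Each later step in $I_j$ adds at most one string to the queue and outputs one if possible. So the queue length, measured at the ends of steps, never increases. Each later loss shortens the queue by two or empties it. Hence $\ell\le\ell'+(q+1)/2$, and
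$$(1+\lambda)\ell\le(1+\lambda)\ell'+q+1\le(1-\lambda)f+2.$$
The number of unclaimed members of $K\cap[n_j]$ is therefore at most
$$\frac{2f}{1+\lambda}+n_{j-1}+2|\sigma|+2\le\Big(\frac{2(1-\alpha+\varepsilon)}{1+\lambda}+\frac2j\Big)|K\cap[n_j]|.$$
This holds for infinitely many $j$. Since $\varepsilon$ is arbitrary, (a) follows.

### Part (b)

Put $\theta=1/(2(1-\alpha))\in(\frac12,1]$. The universe is $F_1,y_1,F_2,y_2,\dots$, where $F_i$ consists of $i^3$ pairs. Let $Y=\{y_1,y_2,\dots\}$, and call $y_i$ *safe* if $i$ is a square. The collection consists of all $K$ such that:

- $K$ contains every safe string;
- $K\setminus Y$ is a union of pairs;
- $K$ has lower density at least $\theta$ in $K\cup Y$.

**Generation.** Answer the first example from a pair with its partner. Answer the $c$-th example from $Y$ with the least fresh element of $Y$ if $\lfloor\lambda c\rfloor>\lfloor\lambda(c-1)\rfloor$, and call this output a *guess*. At all other times output a fresh safe string. The rate is at most $\lambda$, and there are no errors if $\lambda=0$.

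Suppose $u\ge1$ of $y_1,\dots,y_N$ are unclaimed members of $K$. Before the last of them is revealed, there are at least $\lambda(u-1)-1$ guesses. These guesses all lie among $y_1,\dots,y_N$, so $(1+\lambda)u\le N+2$. Also, one string is claimed in every pair of $K$. So the first $n$ strings of $K\cup Y$ contain at most $n/(1+\lambda)+O(1)$ unclaimed members of $K$. They contain at least $(\theta-o(1))n$ members of $K$. Hence the lower density is at least $g_\alpha(\lambda)$.

**Optimality.** Suppose a generator achieves level $\lambda$ and upper density $\alpha'>g_\alpha(\lambda)$. Choose $\kappa<1$ slightly above $\max\{\lambda/(1+\lambda),\,1-\theta\}$, so that
$$0<\frac{\kappa-1+\theta}{\theta}<\alpha'.$$
Fix $\lambda'$ with $\lambda<\lambda'<\kappa/(1-\kappa)$. We build a target in rounds. Before each round, membership has been decided up to some $y_m$, initially with $m=0$. Exactly the members so decided have been revealed.

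Consider the following infinite *trial* continuation, which uses only strings $y_i$ with $i>m$. At non-square times, reveal the least fresh such string. The strings passed over are claimed, and we decide them in increasing order. Omit $y_i$ if it is not safe and the total number of omissions among $y_1,\dots,y_i$ stays at most $(1-\theta)i$. Otherwise keep it. At square times, reveal the least kept unrevealed string, or act as at a non-square time if there is none.

The trial enumerates a language $K'$ of the collection, since at most $\max\{m,(1-\theta)N\}$ of $y_1,\dots,y_N$ are omitted.

Let $c(N)$ count the strings among $y_{m+1},\dots,y_N$ claimed in the trial. We show that $c(N)>\kappa N$ for infinitely many $N$. If not, then $c(N)\le\kappa N+O(1)$ for all $N$. Let $y_i$ be the last non-safe claimed string kept among $y_{m+1},\dots,y_N$, if there is one. More than $(1-\theta)i-1$ earlier strings were omitted, and all but at most $m$ of them are counted by $c(i)$. Whether or not $y_i$ exists, $K'$ therefore has at most $(\kappa-1+\theta)N+O(\sqrt N)$ claimed members up to $y_N$. It has at least $\theta N-m$ members there. So the upper density is below $\alpha'$, a contradiction.

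Take a large $N$ with $c(N)>\kappa N$. Follow the trial until the first time $t$ after which none of $y_{m+1},\dots,y_N$ is fresh. All $c(N)$ claims have been made by then. Each non-square step of this round revealed an unclaimed string in this range, so
$$t\le(1-\kappa)N+O(\sqrt N).$$

Put $r=\lceil\sqrt N\rceil>m$. Adopt the trial's decisions up to $y_N$, with two changes: include $F_r$, and omit every unrevealed non-safe $y_i$ with $r\le i\le N$. In this round, claimed strings have so far been revealed only at square times. So $W_t\ge\kappa N-O(\sqrt N)$, which exceeds $\lambda't$ for large $N$. Finish the round by revealing the remaining members up to $y_N$.

Let $K$ be the language built over all rounds. The fraction of omitted strings in an initial segment of $K\cup Y$ increases only at an omitted $y_i$. If $i<r$ in the round that decides $y_i$, this fraction is at most $1-\theta$. If $r\le i\le N$, it is at most $N/(2r^3)\le1/(2r)$, which tends to zero over the rounds. So $K$ belongs to the collection. The generator's rate on $K$ is at least $\lambda'>\lambda$, a contradiction. ∎
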